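\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{procedure}{Procedure}

\newcommand{\MMS}{\mathrm{MMS}}

\title{A Short Proof of Best-of-Both-Worlds Fairness for Three Agents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study lotteries over allocations of indivisible goods to three agents with additive valuations. Babaioff and Frosh proved that there is an ex-ante proportional lottery over at most six allocations, all of which are Epistemic EFX and give every agent at least $\frac{9}{10}$ of her maximin share (MMS). Moreover, any agent who falls below her MMS is EFX-satisfied. Their proof builds the allocations in pairs through a case analysis, and takes the constant $\frac{9}{10}$ from a computer-assisted theorem of Feige and Norkin.

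We give a short, self-contained proof of the full theorem. The lottery runs one divide, subdivide and choose procedure in a uniformly random order of the agents. One inequality gives ex-ante proportionality, and an elementary argument about six numbers replaces the computer-assisted step.
\end{abstract}

\section{Introduction}

Suppose that three agents with additive valuations must share a set of indivisible goods. No allocation need be proportional or envy-free, as a single good already shows. One therefore asks for weaker guarantees. The standard share-based guarantee is the \emph{maximin share (MMS)} \cite{Bud11}, which can only be approximated in general, even for three agents \cite{KPW18}. Envy-based guarantees include \emph{envy-freeness up to any good (EFX)} \cite{CKM19} and its relaxation \emph{Epistemic EFX (EEFX)} \cite{CGR23}.

\paragraph{Best-of-Both-Worlds fairness.}
A lottery can be proportional in expectation even when none of its outcomes is proportional. A \emph{Best-of-Both-Worlds (BoBW)} result provides a lottery that is fair in expectation (ex-ante) and whose every outcome meets a relaxed guarantee (ex-post). For three agents, Babaioff and Frosh \cite{BF26} combined ex-ante proportionality with ex-post EEFX and $\frac{9}{10}$-MMS.

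\paragraph{The existing proof.}
The proof in \cite{BF26} has two sources of complexity. First, the allocations are built in pairs, by an algorithm with three cases. The ex-ante bound is checked separately for each case, and the last case splits in two again. Second, the constant $\frac{9}{10}$ rests on a theorem of Feige and Norkin \cite{FN22}, which they proved by solving a mixed integer linear program on a computer. Analyses by hand had reached $\frac78$ \cite{AMNS17} and $\frac89$ \cite{GM19}.

\subsection{Our Results}

We remove both sources of complexity, and prove the main theorem of \cite{BF26} from the definitions.

\begin{theorem}[{\cite[Theorem 1.1]{BF26}}]\label{thm:main}
Given three agents with additive valuations over a set $M$ of indivisible goods, one can construct a distribution $\mu$ over at most six allocations with the following properties.
\begin{enumerate}
\item $\mu$ is ex-ante proportional.
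\item In each allocation in the support of $\mu$, the three agents can be listed so that:
\begin{enumerate}
\item the first is EFX-satisfied and gets at least her proportional share;
\item the second is EFX-satisfied and gets at least $\frac{9}{10}$ of her MMS;
\item the third is EEFX-satisfied and gets at least her MMS.
\end{enumerate}
\end{enumerate}
\end{theorem}

As in \cite{BF26}, all goods are allocated, goods may have value zero, and EFX allows the removal of a zero-valued good. The construction takes polynomial time given oracles for maximin partitions. The same proof also recovers the FPTAS of \cite{BF26} that keeps the envy-based guarantees and loses a factor of $1-\varepsilon$ in the value guarantees (Corollary~\ref{cor:fptas}). We do not revisit their separate results on two agents, on chores, or on exact proportionality in polynomial time without EEFX.

\subsection{Our Techniques}

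We keep the framework of \cite{BF26}. A \emph{divider} forms three bundles, a \emph{subdivider} repartitions two of them, and a \emph{chooser} picks first. We also keep its accounting: an agent with valuation $v$ collects her MMS in each of the two allocations where she divides, and a total of $v(M)-\MMS(v)$ in the two allocations where a given other agent divides. Two steps are new.

\paragraph{One rule for all six allocations.}
The bound $v(M)-\MMS(v)$ needs only that the partition offered to the chooser retains \emph{some} bundle of the divider. This extends a comparison used in one subcase of \cite{BF26}. As a result, we never test whether two agents have the same favorite bundle, and we never coordinate the two allocations of a pair.

\paragraph{The constant $\frac{9}{10}$ by hand.}
Scale the subdivider's MMS to $10$, and intersect her own MMS partition with the two bundles of the divider that she likes least. If she cannot secure value $9$, then the six intersections have values that satisfy
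\[
b_p,c_p>1,\qquad |b_p-c_q|>2\ \ (p\ne q),\qquad b_1+b_2+b_3<9,\qquad c_1+c_2+c_3<9 .
\]
A few lines show that no such numbers exist. To our knowledge, this is the first proof of the Feige--Norkin bound of $\frac9{10}$ that needs no computer.

\subsection{Additional Related Work}

\paragraph{MMS approximation for three agents.}
The scheme of dividing, repartitioning two bundles and choosing goes back to Amanatidis, Markakis, Nikzad and Saberi \cite{AMNS17}. So does the idea of intersecting two agents' partitions and building bundles by deleting and exchanging the pieces. Gourv\`es and Monnot \cite{GM19} sharpened the analysis, and Feige and Norkin \cite{FN22} showed that $\frac{9}{10}$ is the exact ratio of that algorithm. A recent computer-assisted preprint of Li, Zhang and He \cite{LZH26} obtains $\frac{39}{40}$-MMS for a single allocation, matching the upper bound of \cite{FST21}. Like ours, their argument begins by noting that failure forbids an interval of bundle values. It gives no ex-ante or envy-based guarantee.

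\paragraph{Epistemic notions.}
Chan, Chen, Li and Wu \cite{CCLW19} use a similar three-agent scheme, with leximin partitions, to find maximin-aware allocations. Feldman, Fiat, Nissan and Ponitka \cite{FFNP26} prove that three additive agents admit an epistemic pairwise-MMS allocation in which every agent gets her MMS or is pairwise-MMS-satisfied. Both results concern a single allocation.

\paragraph{Best-of-Both-Worlds fairness.}
For any number of additive agents, ex-ante envy-freeness is compatible with ex-post envy-freeness up to one good \cite{AFSV24}, and ex-ante proportionality is compatible with ex-post $\frac12$-MMS \cite{BEF22}.

\subsection{Organization}

Section~\ref{sec:prelim} gives the definitions. Section~\ref{sec:main} proves Theorem~\ref{thm:main} and then discusses computation, and Section~\ref{sec:conclusion} concludes. Appendix~\ref{app:efx} includes the short proof of a known lemma.

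\section{Preliminaries}\label{sec:prelim}

\subsection{The Model and Notation}

There are three agents and a finite set $M$ of goods. Agent $i\in\{1,2,3\}$ has an additive valuation $v_i:2^M\to\mathbb{R}_{\ge0}$. Every valuation in this paper is of this kind. A \emph{partition} of a set is a tuple of disjoint, possibly empty, bundles whose union is that set. An \emph{allocation} is a partition $(X_1,X_2,X_3)$ of $M$, in which agent $i$ gets $X_i$.

\subsection{Fairness Criteria}

The \emph{proportional share} of agent $i$ is $v_i(M)/3$. A distribution over allocations is \emph{ex-ante proportional} if it gives each agent at least this value in expectation.

\begin{definition}[MMS]
A partition of a set into $d$ bundles is \emph{maximin} for $v$ if it maximizes the value of the least valuable bundle. For the set $M$ and $d=3$, this value is the \emph{maximin share} $\MMS(v)$, and the partition is an \emph{MMS partition}. We write $\MMS_i=\MMS(v_i)$.
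\end{definition}

Clearly $\MMS(v)\le v(M)/3$.

\begin{definition}[EFX and EEFX]
A bundle $X$ \emph{EFX-dominates} a bundle $Y$ for $v$ if $v(X)\ge v(Y\setminus\{g\})$ for all $g\in Y$. Agent $i$ is \emph{EFX-satisfied} by an allocation if her bundle EFX-dominates the other two for $v_i$. She is \emph{EEFX-satisfied} if she is EFX-satisfied by some allocation that gives her the same bundle. Such an allocation is called a \emph{certificate}.
\end{definition}

An agent who gets a favorite bundle of an allocation is EFX-satisfied and has at least her proportional share. We call a partition \emph{EFX for $v$} if each of its bundles EFX-dominates all the others for $v$. The following fact is known \cite{PR20,BF26}; we prove it in Appendix~\ref{app:efx}.

\begin{lemma}\label{lem:efx}
For any valuation $v$, any partition of a set into $d$ bundles can be turned, in polynomial time, into a partition into $d$ bundles that is EFX for $v$, without lowering the minimum bundle value.
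\end{lemma}

\section{BoBW for Three Additive Agents}\label{sec:main}

The proof rests on one lemma about a single valuation $v$. Let $(A,B,C)$ be a partition of $M$ with $v(A)\ge v(B)\ge v(C)$. Its \emph{repartition value} is
\begin{equation}\label{eq:s}
s=\max\Big\{\min\{v(P),v(Q)\}\ :\ (P,Q,L)\text{ is a partition of $M$ with }L\in\{B,C\}\Big\}.
\end{equation}
This is the value that the agent can secure by merging $A$ with one other bundle, cutting the union in two, and receiving the worse part.

\begin{lemma}\label{lem:main}
The repartition value has the following properties.
\begin{enumerate}
\item[(i)] $v(A)\ge s\ge v(B)$.
\item[(ii)] Every partition $(P,Q,L)$ of $M$ with $L\in\{A,B,C\}$ satisfies
\[
s+\max\{v(P),v(Q),v(L)\}\ \ge\ v(M)-\MMS(v).
\]
\item[(iii)] $s\ge\frac{9}{10}\MMS(v)$.
\end{enumerate}
\end{lemma}

We first derive the theorem, and prove the lemma in Section~\ref{sec:lemma}.

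\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:theorem}

For each agent $i$, use Lemma~\ref{lem:efx} to fix an MMS partition $\mathcal{D}^i$ for $v_i$ that is also EFX for $v_i$. Let $\mu$ be the distribution obtained by running the following procedure on a uniformly random ordering $(i,j,k)$ of the agents. Ties are broken by any fixed rule, so there are at most six outcomes.

\begin{procedure}[divider $i$, subdivider $j$, chooser $k$]\label{proc}\leavevmode
\begin{enumerate}
\item \textbf{Divide.} Agent $i$ presents $\mathcal{D}^i$. Name its bundles so that $v_j(A)\ge v_j(B)\ge v_j(C)$.
\item \textbf{Subdivide.} Agent $j$ picks a partition $(P,Q,L)$ that attains her repartition value $s$ in~\eqref{eq:s} and in which $(P,Q)$ is EFX for $v_j$. This is possible by Lemma~\ref{lem:efx}.
\item \textbf{Choose.} Agent $k$ takes her favorite among $P$, $Q$ and $L$.
\begin{itemize}
\item If she takes $P$ or $Q$, then $j$ gets the other of these two, and $i$ gets $L$.
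\item If she takes $L$, then $j$ gets $A$, and $i$ gets the remaining bundle of $\mathcal{D}^i$.
\end{itemize}
\end{enumerate}
\end{procedure}

\paragraph{Ex-ante proportionality.}
Fix an agent $j$. In the two orderings where she divides, she gets a bundle of $\mathcal{D}^j$, which is worth at least $\MMS_j$.

Now fix a divider $i\ne j$, let $k$ be the third agent, and let $s$ be the repartition value of $\mathcal{D}^i$ for $v_j$. In the ordering $(i,j,k)$, agent $j$ gets $P$, $Q$ or $A$, so she gets at least $s$ by Lemma~\ref{lem:main}(i). In the ordering $(i,k,j)$, she gets her favorite bundle of a partition that retains a bundle of $\mathcal{D}^i$. By Lemma~\ref{lem:main}(ii), these two values add up to at least $v_j(M)-\MMS_j$. There are two choices of $i$, so her expected value is at least
\[
\frac{2\,\MMS_j+2\,\big(v_j(M)-\MMS_j\big)}{6}=\frac{v_j(M)}{3}.
\]

\paragraph{Ex-post guarantees when the chooser takes $P$ or $Q$.}
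The allocated bundles are $P,Q,L$.
\begin{enumerate}
\item[(a)] The chooser has a favorite bundle.
\item[(b)] The subdivider gets at least $s\ge\frac{9}{10}\MMS_j$, by Lemma~\ref{lem:main}(iii). She is EFX-satisfied, because $(P,Q)$ is EFX for $v_j$ and $s\ge v_j(B)\ge v_j(L)$.
\item[(c)] The divider has a bundle of $\mathcal{D}^i$. So she gets at least her MMS, and $\mathcal{D}^i$ provides her certificate.
\end{enumerate}

\paragraph{Ex-post guarantees when the chooser takes $L$.}
The allocated bundles are those of $\mathcal{D}^i$.
\begin{enumerate}
\item[(a)] The subdivider has a favorite bundle.
\item[(b)] The divider is EFX-satisfied and gets at least her MMS, by the choice of $\mathcal{D}^i$.
\item[(c)] The chooser gets $v_k(L)\ge v_k(M)/3\ge\MMS_k$. For her certificate, use Lemma~\ref{lem:efx} to split $M\setminus L$ into a pair $(U,W)$ that is EFX for $v_k$, with $v_k(U)\le v_k(W)$. Then $v_k(U)\le v_k(M)/3\le v_k(L)$. Since $U$ EFX-dominates $W$, the bundle $L$ EFX-dominates both. \qed
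\end{enumerate}

\subsection{Proof of Lemma~\ref{lem:main}}\label{sec:lemma}

\paragraph{Part (i).}
The partition $(A,B,C)$ is a candidate in~\eqref{eq:s}, so $s\ge v(B)$. Every candidate has $v(P)+v(Q)\le v(A)+v(B)\le 2v(A)$, so $s\le v(A)$.

\paragraph{Part (ii).}
In any partition of $M$ into three bundles, the worst bundle is worth at most $\MMS(v)$. Hence the best two are together worth at least $v(M)-\MMS(v)$.

If $L=A$, apply this to $(A,B,C)$: the maximum in (ii) is at least $v(A)$, and $s\ge v(B)$. If $L\in\{B,C\}$, apply it to $(P,Q,L)$: here $s\ge v(L)$ by (i) and $s\ge\min\{v(P),v(Q)\}$ by~\eqref{eq:s}, so $s$ is at least the second largest of $v(P),v(Q),v(L)$.

\paragraph{Part (iii).}
Suppose that $s<\frac{9}{10}\MMS(v)$, and scale $v$ so that $\MMS(v)=10$. Then $v(B),v(C)<9$ by (i). By~\eqref{eq:s}, neither $M\setminus B$ nor $M\setminus C$ splits into two bundles worth at least $9$ each. We use only these facts, and they remain true when values of goods are lowered. So we may fix an MMS partition $(X_1,X_2,X_3)$ and lower values until each $X_p$ is worth exactly $10$.

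Now $M\setminus B$ and $M\setminus C$ are each worth more than $21$. Therefore
\begin{equation}\label{eq:gap}
\text{no subset of $M\setminus B$, and no subset of $M\setminus C$, has value in $[9,12]$,}
\end{equation}
since the complement of such a subset within that set would be worth more than $9$.

Let $b_p=v(X_p\cap B)$ and $c_p=v(X_p\cap C)$. The sets $X_p\setminus B$ and $X_p\setminus C$ are worth $10-b_p$ and $10-c_p$, so~\eqref{eq:gap} gives
\begin{equation}\label{eq:one}
b_p>1\quad\text{and}\quad c_p>1\qquad\text{for all }p.
\end{equation}
For $p\ne q$, consider the sets
\[
(X_p\setminus B)\cup(X_q\cap C)\subseteq M\setminus B
\qquad\text{and}\qquad
(X_q\setminus C)\cup(X_p\cap B)\subseteq M\setminus C .
\]
They are worth $10-b_p+c_q$ and $10-c_q+b_p$. One of these values is $10+|b_p-c_q|$, so~\eqref{eq:gap} gives
\begin{equation}\label{eq:two}
|b_p-c_q|>2\qquad\text{for all }p\ne q.
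\end{equation}

Each of the triples $(b_1,b_2,b_3)$ and $(c_1,c_2,c_3)$ sums to less than $9$, so by~\eqref{eq:one} each has an entry in the interval $(1,3)$. By~\eqref{eq:two} these two entries have the same index, say $b_1,c_1\in(1,3)$. Then~\eqref{eq:one} and~\eqref{eq:two} force $b_2,b_3,c_2,c_3>3$. Using the two sums again, each of these four numbers is less than $9-1-3=5$. Thus $b_2$ and $c_3$ both lie in $(3,5)$, contradicting~\eqref{eq:two}. \qed

\subsection{Computation}

Apart from polynomial-time steps, the construction needs only maximin partitions: one of $M$ into three bundles for each agent, and one of each of $A\cup B$ and $A\cup C$ into two bundles for each ordering. Given oracles for these, it computes $\mu$ and all the certificates in polynomial time.

Without oracles, we use the following special case of a result of Mittal and Schulz \cite{MS13}. For fixed $d$ and rational values, one can find a partition into $d$ bundles whose minimum value is at least $1-\varepsilon$ times the optimum, in time polynomial in the input size and $1/\varepsilon$.

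\begin{corollary}[\cite{BF26}]\label{cor:fptas}
There is an FPTAS that computes a distribution as in Theorem~\ref{thm:main}, except that the ex-ante guarantee and the value guarantees in (b) and (c) are multiplied by $1-\varepsilon$.
\end{corollary}

\begin{proof}
Run Procedure~\ref{proc} with approximate maximin partitions, made EFX by Lemma~\ref{lem:efx}. The subdivider starts from the best of three splits: her approximate splits of $A\cup B$ and of $A\cup C$, and $(A,B)$ itself. Both of her bundles are then worth at least $\max\{(1-\varepsilon)s,\,v_j(B)\}$, and every bundle of $\mathcal{D}^i$ is worth at least $(1-\varepsilon)\MMS_i$ to agent $i$. The arguments in Section~\ref{sec:theorem} for EFX, for EEFX and for (a) are unchanged. Lemma~\ref{lem:main}(ii) does not require either partition to be optimal, so each remaining bound loses a factor of at most $1-\varepsilon$.
\end{proof}

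\section{Conclusion}\label{sec:conclusion}

The three-agent theorem of Babaioff and Frosh follows from running one procedure in a random order, together with three elementary properties of the repartition value.

The constant in Lemma~\ref{lem:main}(iii) cannot be raised, in line with the tightness result of \cite{FN22}. For example, let the goods in $A$, $B$ and $C$ have values $(6,6)$, $(3,3,3)$ and $(7,1,1)$. The MMS is $10$, and the repartition value is $9$. It would be interesting to find an equally simple procedure that keeps the other guarantees of Theorem~\ref{thm:main} and achieves a larger fraction of the MMS.

\begin{thebibliography}{AMNS17}

\bibitem[AFSV24]{AFSV24}
Haris Aziz, Rupert Freeman, Nisarg Shah, and Rohit Vaish.
Best of both worlds: Ex ante and ex post fairness in resource allocation.
\emph{Operations Research}, 72(4), 2024.

\bibitem[AMNS17]{AMNS17}
Georgios Amanatidis, Evangelos Markakis, Afshin Nikzad, and Amin Saberi.
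Approximation algorithms for computing maximin share allocations.
\emph{ACM Transactions on Algorithms}, 13(4):52:1--52:28, 2017.

\bibitem[BEF22]{BEF22}
Moshe Babaioff, Tomer Ezra, and Uriel Feige.
On best-of-both-worlds fair-share allocations.
In \emph{WINE}, 2022.

\bibitem[BF26]{BF26}
Moshe Babaioff and Gefen Frosh.
Near-optimal best-of-both-worlds fairness for few agents.
arXiv:2602.14668, 2026.

\bibitem[Bud11]{Bud11}
Eric Budish.
The combinatorial assignment problem: Approximate competitive equilibrium from equal incomes.
\emph{Journal of Political Economy}, 119(6):1061--1103, 2011.

\bibitem[CCLW19]{CCLW19}
Hau Chan, Jing Chen, Bo Li, and Xiaowei Wu.
Maximin-aware allocations of indivisible goods.
arXiv:1905.09969, 2019.

\bibitem[CGR+23]{CGR23}
Ioannis Caragiannis, Jugal Garg, Nidhi Rathi, Eklavya Sharma, and Giovanna Varricchio.
New fairness concepts for allocating indivisible items.
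In \emph{IJCAI}, 2023.

\bibitem[CKM+19]{CKM19}
Ioannis Caragiannis, David Kurokawa, Herv\'e Moulin, Ariel D. Procaccia, Nisarg Shah, and Junxing Wang.
The unreasonable fairness of maximum Nash welfare.
\emph{ACM Transactions on Economics and Computation}, 7(3), 2019.

\bibitem[FFNP26]{FFNP26}
Michal Feldman, Amos Fiat, Yael Nissan, and Tomasz Ponitka.
Epistemic pairwise maximin share.
arXiv:2606.18921, 2026.

\bibitem[FN22]{FN22}
Uriel Feige and Alexey Norkin.
Improved maximin fair allocation of indivisible items to three agents.
arXiv:2205.05363, 2022.

\bibitem[FST21]{FST21}
Uriel Feige, Ariel Sapir, and Laliv Tauber.
A tight negative example for MMS fair allocations.
In \emph{WINE}, pages 355--372, 2021.

\bibitem[GM19]{GM19}
Laurent Gourv\`es and J\'er\^ome Monnot.
On maximin share allocations in matroids.
\emph{Theoretical Computer Science}, 754:50--64, 2019.

\bibitem[KPW18]{KPW18}
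David Kurokawa, Ariel D. Procaccia, and Junxing Wang.
Fair enough: Guaranteeing approximate maximin shares.
\emph{Journal of the ACM}, 65(2):8:1--8:27, 2018.

\bibitem[LZH26]{LZH26}
Sizhe Li, Xiangtian Zhang, and Kun He.
Tight maximin share guarantees for three agents.
arXiv:2612.32199, 2026.

\bibitem[MS13]{MS13}
Shashi Mittal and Andreas S. Schulz.
A general framework for designing approximation schemes for combinatorial optimization problems with many objectives combined into one.
\emph{Operations Research}, 61(2), 2013.

\bibitem[PR20]{PR20}
Benjamin Plaut and Tim Roughgarden.
Almost envy-freeness with general valuations.
\emph{SIAM Journal on Discrete Mathematics}, 34(2), 2020.

\end{thebibliography}

\appendix

\section{Making a Partition EFX}\label{app:efx}

The argument below is the \textsc{Realloc} procedure of \cite{BF26}, which adapts an algorithm of Plaut and Roughgarden \cite{PR20}.

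\begin{proof}[Proof of Lemma~\ref{lem:efx}]
Go through the goods once, in non-increasing order of value. Take each good out of its bundle, and put it into a bundle that is least valuable after this removal. No step lowers the minimum bundle value. Indeed, if the good changes bundles, then afterwards every bundle is worth at least what the receiving bundle was worth before.

Let $Y$ be a nonempty final bundle, and let $g$ be the last good put into it. Then $g$ is a least valuable good of $Y$. Just before receiving $g$, this bundle contained $Y\setminus\{g\}$ and was least valuable. So $v(Y\setminus\{g\})$ is at most the minimum bundle value after that step, and hence at most the final minimum. Thus every final bundle EFX-dominates $Y$.
\end{proof}

\end{document}
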